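\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ov}{\overline}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title[Pseudo Algebras and Foldings]{A Short Comparison of Pseudo Algebras
and Pseudo Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

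\begin{abstract}
Fiore compared pseudo algebras over the 2-theory of categories with
pseudo double categories with folding, and with 2-functors into
bicategories. We give a short proof of this comparison that uses no
coherence, pasting, or strictification theorem. The strict comparison
is a special case. One hypothesis in the comparison with pseudo algebras
has to be corrected: an associator must be an identity as soon as any
one of its arguments comes from the underlying groupoid. We show that
under the printed hypothesis there need be no 2-equivalence at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic structure can often be presented either by an {\it action}
or by a {\it map}. For example, a monoid in the category of
$R$-bimodules is the same as a ring with a homomorphism from $R$. The
homomorphism gives the actions by multiplication, and the actions give
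the homomorphism by acting on the unit. In the same way, a monad in
profunctors on a category $I$ is an identity-on-objects functor out of
$I$.

After categorification there are coherence isomorphisms, and one must
say how they interact with the action or the map. Fiore studied this in
\cite{fiore}, using the pseudo algebras over 2-theories of Hu and Kriz
\cite{hukriz}. For a fixed category $I$, and with strict units
throughout, he considered the 2-category $\cX$ of pseudo $I$-categories,
the 2-category $\cY$ of pseudo double categories with folding and
vertical category $I$, and a 2-category $\cZ$ of identity-on-objects
2-functors $P:I\to\cC$ into bicategories. His main result, Theorems
7.9--7.11 of \cite{fiore}, states that $\cY$ and $\cZ$ are 2-equivalent,
and that both are 2-equivalent to $\cX$ if $I$ is a groupoid. He proved
the strict analogues, Theorems 4.6, 4.8, and 4.9, and omitted the longer
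verifications for the pseudo case.

We prove the three strict theorems and Theorem 7.9 exactly as stated.
{\it Theorems 7.10 and 7.11 are false as printed}, and we prove them
with one hypothesis corrected. The definitions of $\cY$ and $\cZ$ ask
only that the associators $\alpha_{Pk,f,Pj}$ be identities. In a pseudo
$I$-category, however, $\alpha_{h,g,f}$ is an identity as soon as {\it
one} of $h,g,f$ has the form $Pj$. This condition defines full
sub-2-categories $\cY_0$ and $\cZ_0$, and the result is
$$\cY\simeq\cZ \text{ for every category } I,\qquad
\cX\cong\cZ_0\simeq\cY_0 \text{ for every groupoid } I.$$

The comparison 2-functors we use are those of \cite{fiore}, and they
have a long history. The squares are Ehresmann's quintets
\cite{ehresmann}, which Spencer \cite{spencer} and Brown and Mosa
\cite{brownmosa} related to connections and foldings. For pseudo
functors $P$, which are more general than we need, the construction is
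due to Verity \cite{verity} and Shulman \cite[Appendix C]{shulman}.
Shulman obtains the axioms from the coherence theorems for bicategories
and pseudo functors. Recent accounts are
\cite[Definition 9.6]{buckleygarner} and \cite[Lemma A.11]{perrone}.
Lawler \cite[Section 4.1]{lawler} compares weak actions with
identity-on-objects pseudo functors by means of Kleisli objects for
$Cat$-valued profunctors. Fiore also points to a more general comparison
in \cite[Theorem 6.5]{fiorecobordism}. We do not use that theorem, and
our counterexample concerns only the definitions in \cite{fiore}.

Our simplification lies in the verifications, which reduce to two
observations. First, put a 1-cell $Pj$ into any position of the axiom
for an associator, a homomorphism, or a 2-cell between homomorphisms.
Only two terms survive, and their equality is the required compatibility
with the action. Thus objects, morphisms, and 2-cells are treated at
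once. This is the familiar calculation with Hochschild cocycles
normalized relative to a subalgebra (compare \cite{gerstenhaberschack}),
and for 2-cells between strict morphisms it amounts to Lemma 2.5 of
\cite{fiore}. Second, when the axioms of a pseudo double category are
checked on quintets, no composite of more than four 1-cells occurs. For
such composites, coherence is the pentagon axiom itself. Morphisms
involve only three 1-cells, where it is the hexagon axiom.

We fix notation in Section \ref{under}. The first observation gives
Theorem \ref{XZ} in Section \ref{algebras}, and the second gives Theorem
\ref{YZ} in Section \ref{double}. We combine them in Section
\ref{comparison}. These sections rely on no outside result. Section
\ref{condition}, which is not part of the proof, shows that a correction
is unavoidable.

\section{Bicategories under $I$}\label{under}

Fix a category $I$. Every bicategory in this paper has the same objects
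as $I$ and has strict units, meaning that its unit constraints are
identities. Every homomorphism of bicategories is the identity on
objects and preserves units strictly. We write horizontal composition by
juxtaposition and vertical composition by $\odot$. A 1-cell also stands
for its identity 2-cell, and a {\it cell} is a 1-cell or a 2-cell.

Three kinds of natural 2-cell will occur:
$$\alpha_{h,g,f}:h(gf)\To(hg)f,\quad
\gamma_{g,f}:Fg\,Ff\To F(gf),\quad \sigma_f:Ff\To Gf.$$
They are the associator of a bicategory, the constraint of a
homomorphism $F$, and the components of an {\it icon} $\sigma:F\To G$ in
the terminology of \cite{lack}. We call all three {\it structure cells}.
The first two are invertible. The axioms are
\begin{align}
\alpha_{eh,g,f}\odot\alpha_{e,h,gf}
&=(\alpha_{e,h,g}\,f)\odot\alpha_{e,hg,f}\odot(e\,\alpha_{h,g,f}),
\label{pent}\\
F\alpha_{h,g,f}\odot\gamma_{h,gf}\odot(Fh\,\gamma_{g,f})
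&=\gamma_{hg,f}\odot(\gamma_{h,g}\,Ff)\odot\alpha_{Fh,Fg,Ff},
\label{hex}\\
\sigma_{gf}\odot\gamma^F_{g,f}
&=\gamma^G_{g,f}\odot(\sigma_g\,\sigma_f),\label{icon}
\end{align}
together with the unit axioms, which say that $\alpha_{g,1,f}$,
$\gamma_{1,f}$, $\gamma_{f,1}$, and $\sigma_1$ are identities. The
following is an easy case of a lemma of Kelly \cite{kelly}.

\begin{lem}\label{normal}
A structure cell is an identity whenever one of its arguments is a unit.
\end{lem}
\begin{proof}
Only $a=\alpha_{1,g,f}$ and $a=\alpha_{e,h,1}$ remain. Setting $e=h=1$,
respectively $g=f=1$, in (\ref{pent}) gives $a=a\odot a$, and $a$ is
invertible.
\end{proof}

\begin{defn}
Suppose each bicategory under discussion has a strict
identity-on-objects 2-functor $P$ from $I$. We always write it as
$j\mapsto\ov j$, so that $\ov{kj}=\ov k\,\ov j$ and $\ov 1=1$. A
structure cell is {\it trivial on $I$} if it is an identity whenever at
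least one of its arguments has the form $\ov j$.
\end{defn}

\begin{notation}\label{Znotation}
An object of $\cZ$ is a bicategory $\cC$ with such a 2-functor, for
which every $\alpha_{\ov k,f,\ov j}$ is an identity. A morphism is a
homomorphism $F$ such that $F\ov j=\ov j$ and $\gamma$ is trivial on
$I$. A 2-cell is an icon that is trivial on $I$. This is Notation 7.7 of
\cite{fiore}. We write $\cZ_0$ for the full sub-2-category on the
objects whose associator is trivial on $I$.
\end{notation}

\section{Pseudo $I$-Categories}\label{algebras}

A pseudo $I$-category is a bicategory whose hom-categories depend
functorially on $I^2$. We write out as equations the 2-naturality and
modification conditions of \cite[Definitions 7.1--7.3]{fiore}, and then
show that they amount to triviality on $I$.

\begin{defn}
An {\it action} of $I$ on a bicategory $\cC$ is a functor $X:I^2\to Cat$
with $X_{A,B}=\cC(A,B)$ such that
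\begin{equation}\label{action}
X_{j,\ell}(vu)=X_{k,\ell}(v)\,X_{j,k}(u),\qquad X_{j,j}(1)=1
\end{equation}
for all cells $u$ of $\cC(A,B)$ and $v$ of $\cC(B,C)$, and all morphisms
$j,k,\ell$ of $I$ with sources $A,B,C$. We denote every action by $X$. A
structure cell $t$ with $n$ arguments is {\it equivariant} if
\begin{equation}\label{equivariant}
X_{j_0,j_n}(t_{f_n,\dots,f_1})=t_{f'_n,\dots,f'_1},
\quad\text{where } f'_i=X_{j_{i-1},j_i}(f_i),
\end{equation}
for all 1-cells $f_i:A_{i-1}\to A_i$ and all morphisms $j_i$ of $I$ with
source $A_i$.
\end{defn}

\begin{notation}
An object of $\cX$ is a {\it pseudo $I$-category with strict units},
that is, a bicategory with an action for which $\alpha$ is equivariant.
A morphism is a homomorphism that commutes with the actions and has
$\gamma$ equivariant. A 2-cell is an equivariant icon. This is Notation
7.5 of \cite{fiore}.
\end{notation}

\begin{thm}\label{XZ}
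If $I$ is a groupoid, the formulas
$$\ov j=X_{1,j}(1),\qquad X_{j,k}(u)=\ov k\,u\,\ov{j^{-1}}$$
define an isomorphism of 2-categories $\cX\cong\cZ_0$. It leaves the
underlying bicategories, homomorphisms, and icons unchanged.
\end{thm}
\begin{proof}
Start in $\cX$ and put $\ov j=X_{1,j}(1)$. Since $X_{j,j}(1)=1$, we also
have $\ov j=X_{j^{-1},1}(1)$. Applying (\ref{action}) to $u=1u$ and to
$u=u1$ gives
\begin{equation}\label{whisker}
X_{1,k}(u)=\ov k\,u,\qquad X_{j,1}(u)=u\,\ov{j^{-1}}.
\end{equation}
In particular $\ov{kj}=X_{1,k}(\ov j)=\ov k\,\ov j$. Morphisms preserve
units and actions, so they preserve $\ov j$. If an argument $f_i$ of a
structure cell $t$ is $\ov j$, take $j_i=j^{-1}$ in (\ref{equivariant}),
with identities elsewhere. Then $f'_i=1$, so the right side is an
identity by Lemma \ref{normal}. The functor $X_{j_0,j_n}$ is invertible,
so $t$ is trivial on $I$. Thus we land in $\cZ_0$.

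Now start in $\cZ_0$, and let $p$ stand for any 1-cell $\ov j$. Since
$\alpha$ is natural and trivial on $I$, we have $w(vu)=(wv)u$ whenever
one of the cells $u,v,w$ is $p$. Hence
$X_{j,k}(u)=\ov k\,u\,\ov{j^{-1}}$ needs no brackets and is functorial
in $(j,k)$, and (\ref{action}) follows by cancelling inverses. This
action has $X_{1,j}(1)=\ov j$, and by (\ref{whisker}) no other action
does. Likewise, naturality of $\gamma$ gives $F(pu)=p\,Fu$ and
$F(up)=(Fu)\,p$, so morphisms commute with the actions.

It remains to prove equivariance. Substitute $p$ for each variable in
turn in (\ref{pent}), (\ref{hex}), and (\ref{icon}). Every structure
cell with $p$ as an argument becomes an identity, and two survive each
time. After renaming variables, the results are
\begin{align*}
\alpha_{ph,g,f}&=p\,\alpha_{h,g,f},&
\alpha_{hp,g,f}&=\alpha_{h,pg,f},&
\alpha_{h,g,fp}&=\alpha_{h,g,f}\,p,\\
&&\alpha_{h,gp,f}&=\alpha_{h,g,pf},\\
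\gamma_{pg,f}&=p\,\gamma_{g,f},&
\gamma_{gp,f}&=\gamma_{g,pf},&
\gamma_{g,fp}&=\gamma_{g,f}\,p,\\
\sigma_{pf}&=p\,\sigma_f,&&&
\sigma_{fp}&=\sigma_f\,p.
\end{align*}
By functoriality of $X$, it suffices to check (\ref{equivariant}) when
all but one $j_i$ are identities. The left column is the case $i=n$, and
the right column is the case $i=0$. For $0<i<n$ the middle column gives
$$t_{\dots,\,f_{i+1}p^{-1},\,pf_i,\,\dots}
=t_{\dots,\,f_{i+1}p^{-1}p,\,f_i,\,\dots}
=t_{\dots,\,f_{i+1},\,f_i,\,\dots}$$
with $p=\ov{j_i}$, as required.
\end{proof}

\section{Pseudo Double Categories with Folding}\label{double}

In this section $I$ is any category. We first explain how to paste
quintets in an object $\cC$ of $\cZ$, and then use this to recall and
construct foldings. Inside a composite of 1-cells we abbreviate $\ov j$
to $j$.

A {\it boundary} consists of 1-cells $f,g$ of $\cC$ and morphisms $j,k$
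of $I$ arranged as below. A {\it quintet} is a boundary together with a
2-cell $\theta:kf\To gj$.
$$\xymatrix{A\ar[r]^f\ar[d]_j\ar@{}[dr]|\theta&B\ar[d]^k\\ C\ar[r]_g&D}$$

A {\it word} is a composable string of 1-cells, its {\it letters}. Join
two bracketings of a word by an edge if they differ by one associator,
possibly whiskered. For three letters this graph is a single edge. For
four letters it is the pentagon, which commutes by (\ref{pent}). We may
therefore {\it identify all bracketings of a word of at most four
letters} along these edges. If $k,f$ are adjacent letters of such a
word, a quintet $\theta:kf\To gj$ gives a 2-cell to the word with $g,j$
in their place: bracket $k$ and $f$ together and whisker $\theta$. We
call this 2-cell the {\it move} $\theta$.

\begin{lem}\label{moves}
A move does not depend on the bracketing used. Moves on disjoint pairs
of letters commute.
\end{lem}
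\begin{proof}
With three letters there is no choice. With four, exactly two
bracketings contain $(kf)$. They differ by an associator having $kf$ as
an argument, and this associator is natural with respect to $\theta$.
Moves on disjoint pairs can both be computed in the bracketing
$(\cdot\,\cdot)(\cdot\,\cdot)$, where they commute because horizontal
composition is a functor of two variables.
\end{proof}

The {\it horizontal pasting} of $\theta_1:kf_1\To g_1j$ and
$\theta_2:\ell f_2\To g_2k$, and the {\it vertical pasting} of
$\theta:kf\To gj$ and $\theta':k'g\To hj'$, are the following composites
of moves:
\begin{align}
[\theta_1\ \theta_2]&:\quad
\ell(f_2f_1)\xrightarrow{\ \theta_2\ }g_2kf_1
\xrightarrow{\ \theta_1\ }(g_2g_1)j,\label{hor}\\
[\theta;\theta']&:\quad
(k'k)f\xrightarrow{\ \theta\ }k'gj
\xrightarrow{\ \theta'\ }h(j'j).\label{ver}
\end{align}

The next two definitions spell out, for strict units and strict
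holonomy, those of \cite{grandispare} and \cite[Section 6]{fiore}.

\begin{defn}\label{doubledefn}
A {\it pseudo double category} $\DD$ with vertical category $I$ has a
bicategory $\HH\DD$ and a set of {\it squares} for each boundary. The
squares whose vertical sides are identities are called {\it globular},
and are the 2-cells of $\HH\DD$. Squares have a horizontal composition
$[\theta_1\ \theta_2]$ and a vertical composition $[\theta;\theta']$,
with $\theta$ on top, which extend the compositions of $\HH\DD$. For
each $j$ there is a square $i_j$ with both vertical sides $j$ and with
units on top and bottom. The axioms are:
\begin{enumerate}
\item Identity 2-cells are vertical units, the $i_j$ are horizontal
units, $i_1$ is an identity 2-cell, and $[i_j;i_k]=i_{kj}$.
\item Vertical composition is associative.
\item For a row of squares $\theta_i$ with tops $f_i$ and bottoms $g_i$,
$$\bigl[\,[[\theta_1\ \theta_2]\ \theta_3]\,;\alpha_{g_3,g_2,g_1}\bigr]
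=\bigl[\alpha_{f_3,f_2,f_1};[\theta_1\ [\theta_2\ \theta_3]]\,\bigr].$$
\item The interchange law holds:
$$\bigl[\,[\theta_1\ \theta_2];[\theta'_1\ \theta'_2]\,\bigr]
=\bigl[\,[\theta_1;\theta'_1]\ [\theta_2;\theta'_2]\,\bigr].$$
\end{enumerate}
\end{defn}

\begin{defn}\label{foldingdefn}
A {\it folding} on $\DD$ consists of a strict identity-on-objects
2-functor $I\to\HH\DD$, the {\it holonomy}, and for each boundary a
bijection $\Lambda$ from its squares to its quintets. We require that
$\Lambda$ fix globular squares, send $i_j$ to the identity 2-cell of
$\ov j$, and send the two compositions to the pastings (\ref{hor}) and
(\ref{ver}).
\end{defn}

\begin{notation}
An object of $\cY$ is a pseudo double category $\DD$ with a folding
whose holonomy makes $\HH\DD$ an object of $\cZ$. A morphism is a
morphism $F$ of $\cZ$ extended to all squares, compatibly with
boundaries and fixing vertical sides. It must preserve vertical
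composition and the $i_j$, commute with $\Lambda$, and satisfy
\begin{equation}\label{gammanat}
\bigl[\,[F\theta_1\ F\theta_2];\gamma_{g_2,g_1}\bigr]
=\bigl[\gamma_{f_2,f_1};F[\theta_1\ \theta_2]\,\bigr].
\end{equation}
A 2-cell is a 2-cell $\sigma$ of $\cZ$ with
$[F\theta;\sigma_g]=[\sigma_f;G\theta]$ for every square $\theta$ with
top $f$ and bottom $g$. This is Notation 7.6 of \cite{fiore}. We write
$\cL:\cY\to\cZ$ for the forgetful 2-functor, and $\cY_0$ for the full
sub-2-category $\cL^{-1}(\cZ_0)$.
\end{notation}

\begin{thm}\label{YZ}
For every category $I$, the 2-functor $\cL:\cY\to\cZ$ is a
2-equivalence.
\end{thm}
\begin{proof}
We construct a 2-functor $\cQ:\cZ\to\cY$ with $\cL\cQ=1$ and
$1\cong\cQ\cL$.

{\it Objects.} The squares of $\cQ\cC$ are the quintets of $\cC$,
composed by pasting, and $i_j$ is the identity 2-cell of $\ov j$. If
each of the three words in (\ref{hor}) or (\ref{ver}) contains a unit,
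the associators in that pasting are identities by Lemma \ref{normal}.
This shows that globular squares compose as in $\cC$, that axiom (i)
holds, and that for $\theta:kf\To gj$ and globular $\varphi,\psi$,
\begin{equation}\label{globular}
[\varphi;\theta]=\theta\odot(k\varphi),\qquad
[\theta;\psi]=(\psi j)\odot\theta.
\end{equation}

Now expand any of the pastings of pastings in (ii), (iii), and (iv).
Each associator that occurs is either an associator of three letters
whiskered by a fourth, or has a product of two letters as an argument.
In both cases it is an edge of a pentagon. So each of these iterated
pastings is a sequence of moves on four-letter words, and Lemma
\ref{moves} applies.

Both pastings of a row of three quintets are
$$mf_3f_2f_1\xrightarrow{\ \theta_3\ }g_3\ell f_2f_1
\xrightarrow{\ \theta_2\ }g_3g_2kf_1
\xrightarrow{\ \theta_1\ }g_3g_2g_1j.$$
They differ only in the bracketing of the two ends, that is, by
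$m\,\alpha_{f_3,f_2,f_1}$ and $\alpha_{g_3,g_2,g_1}\,j$. By
(\ref{globular}) this is axiom (iii). Both pastings of a column of three
are
$$k''k'kf\xrightarrow{\ \theta\ }k''k'gj
\xrightarrow{\ \theta'\ }k''hj'j
\xrightarrow{\ \theta''\ }ej''j'j.$$
Their ends differ by $\alpha_{k'',k',k}\,f$ and $e\,\alpha_{j'',j',j}$,
which are identities by Notation \ref{Znotation}. This is axiom (ii).
Both sides of axiom (iv) are
$$(\ell'\ell)(f_2f_1)\xrightarrow{\ \theta_2\ }\ell'g_2kf_1
\xrightarrow{\ \theta_1,\ \theta'_2\ }h_2k'g_1j
\xrightarrow{\ \theta'_1\ }(h_2h_1)(j'j),$$
with the two middle moves made in opposite orders. These moves act on
disjoint pairs, so they commute. Hence $\cQ\cC$ is a pseudo double
category, and $\Lambda=1$ is a folding on it.

{\it Morphisms.} A morphism $F$ of $\cZ$ sends $\theta:kf\To gj$ to a
quintet $F\theta:k\,Ff\To(Fg)\,j$, because $\gamma$ is trivial on $I$.
This defines $\cQ F$, which preserves the $i_j$ and commutes with
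$\Lambda$. For a word $hgf$, the hexagon (\ref{hex}) says that
$$\gamma_{h,gf}\odot(Fh\,\gamma_{g,f})\quad\text{and}\quad
\gamma_{hg,f}\odot(\gamma_{h,g}\,Ff)$$
are the same 2-cell $\Gamma:Fh\,Fg\,Ff\To F(hgf)$, once bracketings are
identified along $\alpha$ and $F\alpha$. Moreover
$$\Gamma\odot(\text{move }F\theta)=F(\text{move }\theta)\odot\Gamma.$$
Indeed, in the bracketing that defines the move, the inner $\gamma$ is
an identity and the outer $\gamma$ is natural. The same equation
therefore holds for a pasting of two moves. At both ends of (\ref{ver}),
$\Gamma$ is an identity, so $\cQ F$ preserves vertical composition. At
the ends of (\ref{hor}), $\Gamma$ is $\ell\,\gamma_{f_2,f_1}$ and
$\gamma_{g_2,g_1}\,j$, which gives (\ref{gammanat}) by (\ref{globular}).

{\it 2-cells.} For a 2-cell $\sigma$ of $\cZ$, equation (\ref{icon})
gives $\sigma_{kf}=k\sigma_f$ and $\sigma_{gj}=\sigma_gj$. Naturality of
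$\sigma$ at $\theta:kf\To gj$ therefore reads
$(\sigma_gj)\odot F\theta=G\theta\odot(k\sigma_f)$. By (\ref{globular}),
$\cQ\sigma:=\sigma$ is a 2-cell of $\cY$.

Thus $\cQ$ is a 2-functor with $\cL\cQ=1$. Definition \ref{foldingdefn}
says that $\Lambda:\DD\to\cQ\cL\DD$ is an isomorphism in $\cY$. It is
2-natural in $\DD$ because morphisms commute with $\Lambda$, and because
$\Lambda$ fixes the components of 2-cells, which are globular.
\end{proof}

\section{Pseudo $I$-Categories and Foldings}\label{comparison}

The two preceding sections together give the comparison, in both its
pseudo and its strict form.

\begin{thm}\label{main}
For every category $I$ there are 2-equivalences $\cY\simeq\cZ$ and
$\cY_0\simeq\cZ_0$. If $I$ is a groupoid, then $\cX$ is isomorphic to
$\cZ_0$ and 2-equivalent to $\cY_0$.
\end{thm}
\begin{proof}
The 2-functors $\cL$ and $\cQ$ leave $\alpha$ unchanged, so Theorem
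\ref{YZ} restricts to $\cY_0$ and $\cZ_0$. Now apply Theorem \ref{XZ}.
\end{proof}

The 2-categories $\cX^{strict}$, $\cY^{strict}$, and $\cZ^{strict}$ of
\cite[Section 4]{fiore} are obtained from $\cX$, $\cY$, and $\cZ$ by
requiring every $\alpha$ and every $\gamma$ to be an identity.

\begin{cor}
The 2-categories $\cY^{strict}$ and $\cZ^{strict}$ are 2-equivalent for
every category $I$. If $I$ is a groupoid, both are 2-equivalent to
$\cX^{strict}$.
\end{cor}
\begin{proof}
We have $\cZ^{strict}\subseteq\cZ_0$, all our 2-functors leave $\alpha$
and $\gamma$ unchanged, and the morphisms $\Lambda$ are strict.
\end{proof}

\section{The Condition on Associators}\label{condition}

Theorems 7.10 and 7.11 of \cite{fiore} compare $\cX$ with $\cY$ and
$\cZ$ rather than with $\cY_0$ and $\cZ_0$. We now show that those
statements fail for the group $I=\{1,s\}$ of order two. We use the
standard construction of a monoidal category from a 3-cocycle, as in
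\cite{joyalstreet}.

\begin{examp}\label{example}
Let $\cE$ have one object, and as 1-cells the pairs $f=(f',f'')$ in
$(\mathbb{Z}/2)^2$, composed by addition. The only 2-cells are
automorphisms, a copy of $\mathbb{Z}/2$ at each 1-cell, and both
compositions of 2-cells are addition. Put
$$\alpha_{h,g,f}=h'g'f'',\qquad \ov s=(1,0).$$
Since $\alpha$ is trilinear, it satisfies (\ref{pent}) and the unit
axiom. It vanishes when its last argument comes from $I$, so $\cE$ is an
object of $\cZ$.

Let $H:\cW\to\cE$ be a morphism of $\cZ$ with $\cW$ in $\cZ_0$. In the
hexagon (\ref{hex}) at $(\ov s,\ov s,f)$ every $\gamma$ is an identity.
Therefore
\begin{equation}\label{miss}
(Hf)''=\alpha_{\ov s,\ov s,Hf}=H\alpha_{\ov s,\ov s,f}=0.
\end{equation}
So $H$ misses the 1-cell $(0,1)$, even up to isomorphism, and $\cE$ is
not equivalent in $\cZ$ to any object coming from $\cX$.
\end{examp}

A different choice of comparison 2-functor does not help.

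\begin{thm}
If $I$ is the group of order two, there is no 2-equivalence between
$\cX$ and $\cZ$, and none between $\cX$ and $\cY$.
\end{thm}
\begin{proof}
By Theorem \ref{main} it suffices to distinguish $\cZ_0$ from $\cZ$.
Call an object of a 2-category {\it discrete} if every 2-cell between
morphisms into it is an identity. The following property is invariant
under 2-equivalence.
\begin{itemize}
\item[$(*)$] If $\sigma H$ is an identity for every morphism $H$ with
discrete source for which it is defined, then the 2-cell $\sigma$ is an
identity.
\end{itemize}

Property $(*)$ fails in $\cZ$. For $\cW$ in $\cZ$, replace each
hom-category by its category of arrows, and define the structure
componentwise. The result is an object of $\cZ$. It has two projections
to $\cW$, and there is a 2-cell between them whose component at
$\varphi$ is $\varphi$. Hence a discrete $\cW$ has only identity
2-cells, and so lies in $\cZ_0$. Now $\sigma_f=f''$ defines a
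nonidentity 2-cell $1_\cE\To1_\cE$. By (\ref{miss}), $\sigma H$ is an
identity whenever $H$ has discrete source.

Property $(*)$ holds in $\cZ_0$. It suffices to show that each 1-cell
$f$ of an object $\cC$ is in the image of a morphism with discrete
source. Let $\cW$ be the monoid obtained by freely adjoining an element
$x$ to $I$, with only identity 2-cells. For
$w=j_nx\cdots j_1xj_0$, let $Hw$ be the composite
$\ov{j_n}f\cdots\ov{j_1}f\,\ov{j_0}$ bracketed from the left. Then
$Hx=f$, and $Hv\,Hw$ and $H(vw)$ are two bracketings of the same word.
Mac Lane's theorem \cite{maclane} states that all paths of whiskered
associators and their inverses between two bracketings of a word have
the same composite. Let $\gamma_{v,w}$ be this composite. The same
theorem gives (\ref{hex}); when the middle argument lies in $I$, we also
use that $\alpha_{\ov\ell,\ov k,\ov j}$ is an identity. If $v$ or $w$ is
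an element $j$ of $I$, then $\gamma_{v,w}$ can be formed from
associators having $\ov j$ as an argument, so it is an identity. Thus
$H$ is a morphism of $\cZ_0$.
\end{proof}

\begin{rmk}
We have not treated Theorem 7.14 of \cite{fiore}, a supplement on weak
units whose proof is also omitted there. Its correspondence of morphisms
needs an amendment as well. For $I=\{1,s\}$, consider the terminal
$I$-category, and the $I$-category whose 1-cells are the elements of
$I$, with exactly one 2-cell between any two. The homomorphism from the
first to the second commutes with the 2-functors from $I$ up to a unique
invertible icon. Yet there is no morphism of pseudo $I$-categories in
this direction, even one preserving units weakly, because $X_{1,s}$
fixes the 1-cell of the first and no 1-cell of the second.
\end{rmk}

\end{document}
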